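\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boK}{\mathcal{K}}
\newcommand{\boM}{\mathcal{M}}
\newcommand{\boU}{\mathcal{U}}
\newcommand{\boY}{\mathcal{Y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\rk}{rank}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{thm*}{Theorem}

\title[Minimal spheres of area $4\pi$ and the width]{Minimal spheres of area $4\pi$ and rigidity of the width in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

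\begin{document}

\begin{abstract}
We study minimal $2$-spheres of area $4\pi$ in a complete Riemannian $n$-manifold with sectional curvature at most $1$, with no assumption on their index. Such a sphere of index $k$ lies in a totally geodesic unit sphere of dimension $k+2$, and its Jacobi fields create no further instability. For $k=n-2$ this recovers a theorem of Mazet. We then replace the index assumption by a min-max one: for every $n\ge3$, a metric on the $n$-sphere with curvature at most $1$ whose width by $2$-spheres is $4\pi$ is round. No lower bound on the curvature or the injectivity radius is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Calabi (see \cite{AnHo}) says that a smooth $2$-sphere with curvature between $0$ and $1$ which has a simple closed geodesic of length $2\pi$ is round. In higher dimension, minimal $2$-spheres can play the role of the geodesic. When the sectional curvature satisfies $K\le1$, their area is at least $4\pi$, and one asks what equality says about the ambient manifold. Mazet and Rosenberg \cite{MaRo} answered this for $3$-manifolds with $0\le K\le1$. In any dimension, and with no lower curvature bound, Mazet proved the following result. We write $\S^m$ for the unit $m$-sphere.

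\begin{thm*}[Mazet \cite{Maz}]
A complete $n$-manifold with $n\ge 3$ and $K\le1$ that contains an immersed minimal $2$-sphere of area $4\pi$ and index at least $n-2$ is covered by $\S^n$.
\end{thm*}

The earlier results of Andersson and Howard \cite{AnHo} and of Panov and Petrunin \cite{PaPe} in this direction assume that the manifold contains an open piece of $\S^n$.

Our aim is to remove the assumption on the index. The first main result treats every index, and it also controls the directions in which the second variation vanishes.

\begin{thm*}
Let $M$ be a complete manifold with $K\le1$ and let $\Sigma$ be an immersed minimal $2$-sphere of area $4\pi$ and index $k$. Then $\Sigma$ is a great $2$-sphere of a totally geodesic isometric immersion $\S^{k+2}\to M$. Moreover, the spheres close to $\Sigma$ with area less than $4\pi$ form a set homotopy equivalent to $\S^{k-1}$. In particular, if $\Sigma$ is stable then it is a local minimum of the area.
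\end{thm*}

For $k\ge n-2$ the immersion is a Riemannian covering, which gives Mazet's theorem. The products $\S^{k+2}\times\R^{n-k-2}$ show that every $k\le n-2$ occurs and that the dimension $k+2$ is optimal. In compact symmetric spaces, the spheres obtained are those of Helgason \cite{Hel}.

The value $n-2$ is the number of parameters needed to sweep out an $n$-manifold by $2$-spheres, so one would like to apply Mazet's theorem to min-max spheres. But min-max theory bounds the index from above \cite{MiMo}, and at a degenerate critical point the reverse bound may fail. Let $W(M)$ be the infimum, over the $(n-2)$-parameter families of maps $\S^2\to M$ that cover $M$ with odd degree, of the largest area in the family (see Section~\ref{sec:width}). The second main result is that the index assumption can be replaced by $W(M)=4\pi$.

\begin{thm*}
Let $n\ge3$ and let $M$ be a closed $n$-manifold with $K\le1$ and with the mod $2$ homology of a sphere. Then $W(M)\ge4\pi$, and if $W(M)=4\pi$ then $M$ has constant curvature $1$. In particular, a metric with $K\le 1$ on a homotopy $n$-sphere has width $4\pi$ if and only if it is isometric to $\S^n$.
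\end{thm*}

The inequality is a familiar consequence of the theory of harmonic spheres \cite{SaUh,CoMi}, and the content is the equality case. For $n=3$, Mazet \cite[Theorem 8]{Maz} proved it for the Simon--Smith width, which is at least $W$. Qin \cite{Qin} proved it on the $3$-sphere for Perelman's width, and hence for the width of \cite{CoMi}, when the injectivity radius is at least $\pi$. We know of no earlier result for $n\ge4$. Some topological assumption is needed, since $W(\S^3\times N)=4\pi$ for every closed $N$ with $K\le1$. Our proof works mod $2$, and it does not decide whether families of nonzero even degree give the same rigidity for $n\ge4$.

The extension of $\Sigma$ relies on the Willmore type functional of \cite{MaRo,Maz} and on the ancient mean curvature flows of \cite{Maz} (see also \cite{ChMa}). To control the degenerate directions, we read the nonnegativity of this functional as a one-sided \L ojasiewicz inequality; compare \cite{ReBo} in finite dimension.

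The main difficulty appears only for $n\ge4$. There the width could be realized by a whole family of totally geodesic spheres of some dimension $3\le m<n$, which may cross each other and themselves. We show that two such spheres with two common points are either equal or far apart. We then deduce that the family has even degree, by a count of coincidences in the spirit of Milnor's argument in \cite{Mil}.

Section~\ref{sec:geometry} collects the basic formulas. Section~\ref{sec:structure} proves the first result (Theorem~\ref{th:structure}). Section~\ref{sec:families} computes the degree of a family of totally geodesic spheres (Proposition~\ref{prop:degree}). Section~\ref{sec:width} proves the second result (Theorem~\ref{th:width}).

\section{Geometry of $2$-spheres}\label{sec:geometry}

Throughout, $M$ is a smooth connected complete Riemannian manifold of dimension $n\ge3$ with $K\le1$. For orthonormal $v,w$ we have $K(v,w)=\langle R(v,w)w,v\rangle$. The quadratic form $y\mapsto|y\wedge w|^2-\langle R(y,w)w,y\rangle$ is nonnegative, so
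\begin{equation}\label{eq:max}
K(v,w)=1\quad\Longrightarrow\quad R(v,w)w=v .
\end{equation}
We shall also use the equality case of Rauch's theorem.

\begin{lem}\label{lem:rauch}
Let $Y\ne0$ be a normal Jacobi field along a unit speed geodesic $c$, with $Y(0)=Y(l)=0$ and $0<l\le\pi$. Then $l=\pi$ and $Y(s)=\sin s\,W(s)$ on $[0,\pi]$, where $W$ is parallel and $K(\dot c,W)=1$.
\end{lem}

\begin{proof}
We have $0=\int_0^l|Y'|^2-\langle R(Y,\dot c)\dot c,Y\rangle\ge\int_0^l|Y'|^2-|Y|^2\ge0$, so equality holds in Wirtinger's inequality.
\end{proof}

Let $S$ be an immersed surface with orthonormal frame $(e_1,e_2)$. We denote by $B$ its second fundamental form, by $H=\frac12\operatorname{tr}B$ its mean curvature vector and by $\mathring B$ the traceless part of $B$. On normal fields we set
\[
JV=-\Delta^\perp V-\sum_i(R(V,e_i)e_i)^\perp-\sum_{i,j}\langle V,B(e_i,e_j)\rangle B(e_i,e_j)
\]
and $Q(V,V')=\int_S\langle JV,V'\rangle$. Under a normal variation with velocity $V$ (see \cite[Lemma 1]{Maz}),
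\begin{equation}\label{eq:varH}
\nabla_t(2H)=-JV-\sum_i\langle2H,\nabla_{e_i}V\rangle e_i .
\end{equation}
If $S$ is minimal, $Q$ is the second variation of the area $\boA$, and the index of $S$ is the number of negative eigenvalues of $J$. If $S$ is a sphere, the Gauss equation and the Gauss--Bonnet formula give
\begin{equation}\label{eq:F}
F(S):=\boA(S)+\int_S|H|^2-4\pi=\int_S\Big(1-K(TS)+\tfrac12|\mathring B|^2\Big)\ge0 .
\end{equation}

\begin{defn}
A \emph{round $m$-sphere} in $M$ is a totally geodesic isometric immersion $\S^m\to M$.
\end{defn}

By \eqref{eq:F}, a minimal $2$-sphere of area $4\pi$ can be parametrized as a round $2$-sphere. The next lemma is contained in the proof of \cite[Lemma 3]{Maz}.

\begin{lem}\label{lem:gap}
On a round $2$-sphere, the only possible negative eigenvalue of $J$ is $-2$, and the corresponding eigenspace $\nu$ consists of parallel fields.
\end{lem}

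\begin{proof}
If $JV=\lambda V$, then $F(\exp tV)=\frac{t^2}4\lambda(\lambda+2)\|V\|_{L^2}^2+O(t^3)$. So $\lambda\ge0$ or $\lambda\le-2$. On the other hand $Q(V,V)\ge\int|\nabla^\perp V|^2-2|V|^2$.
\end{proof}

Since eigenvalues vary continuously, the index is locally constant on the set of round $2$-spheres.

\section{The structure result}\label{sec:structure}

Let $u$ be a round $2$-sphere and fix $\alpha\in(0,1)$. We identify a small normal field $V$ of class $C^{2,\alpha}$ with its graph $\exp_uV$.

\begin{thm}\label{th:structure}
Let $u:\S^2\to M$ be a round $2$-sphere of index $k$.
\begin{enumerate}
\item There is a round sphere $f:\S^{k+2}\to M$ whose restriction to $\S^2$ is $u$.
\item There are arbitrarily small neighborhoods $\boU$ of $0$ in $C^{2,\alpha}$ such that $\{V\in\boU\mid\boA(V)<4\pi\}$ is homotopy equivalent to $\S^{k-1}$. For $k=0$ this means that the set is empty.
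\end{enumerate}
\end{thm}

\subsection{The totally geodesic extension}

We use the following result.

\begin{thm*}[{\cite[Theorem 1]{Maz}}]
Let $\Sigma$ be a closed immersed minimal submanifold whose Jacobi operator has first eigenvalue $\lambda_0<0$, and let $V$ be a first eigensection. There is an ancient mean curvature flow, made of normal graphs $U_t$ over $\Sigma$, such that $e^{\lambda_0t}U_t\to V$ in $C^{2,\alpha}$ as $t\to-\infty$.
\end{thm*}

The proof of the next lemma follows the first half of the proof of \cite[Theorem 6]{Maz}.

\begin{lem}\label{lem:S3}
Let $V\in\nu$ with $|V|=1$. Then $\Psi(x,s)=\exp_{u(x)}(sV(x))$, $|s|<\pi/2$, is a totally geodesic isometric immersion for the metric $\cos^2s\,g_{\S^2}+ds^2$.
\end{lem}

\begin{proof}
Let $S_t$ be spheres moving with velocity $2H$. By \eqref{eq:varH},
\begin{align*}
\frac d{dt}F(S_t)={}&-2\int\Big(|\nabla^\perp H|^2+2|H|^2-\sum_i\langle R(H,e_i)e_i,H\rangle\Big)\\
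&+2\int|\langle H,\mathring B\rangle|^2\ \le\ 4\sup|H|^2\,F(S_t).
\end{align*}
In particular the condition $F=0$ is preserved.

Suppose that $F(S_t)=0$ on an interval and that the flow is not static. Then $\mathring B=0$. The formula above and \eqref{eq:max} give $\nabla^\perp H=0$ and $R(H,e_i)e_i=H$. So \eqref{eq:varH} reads $\nabla_tH=2(1+|H|^2)H$. Hence $H=\tan s\,\nn$, where $|\nn|=1$, $\nabla_t\nn=0$ and $s=s(t)$ satisfies $s'=2|H|$. The trajectories are therefore geodesics with arclength $s$, and $\nabla_e\nn=-\tan s\,e$ for $e$ tangent to $S_t$. It follows that the $S_t$ fill a totally geodesic submanifold with metric $\cos^2s\,g_0+ds^2$, where $g_0$ does not depend on $s$.

Now take the ancient flow associated with $V$. As $t\to-\infty$ we have $F(S_t)\to0$ and $\sup|H|^2=O(e^{4t})$, so $F(S_t)=0$ by Gronwall's lemma. Since $s\to0$, the trajectories extend to $s=0$, where they leave $u$ along a unit normal field $\nn_0$. Thus $U_t=s(t)\nn_0$, which forces $\nn_0=V$.

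This proves the lemma on a maximal interval $[0,s^*)$. If $s^*<\pi/2$, then $\Psi(\cdot,s^*)$ is an immersed sphere with $F=0$ and $H=\tan s^*\,\partial_s\Psi$. Its mean curvature flow extends the interval, a contradiction. Finally, apply the same argument to $-V$.
\end{proof}

The following lemma assembles these $3$-spheres. Rauch's theorem and the Codazzi equation are combined in a similar way in \cite{Qin}.

\begin{lem}\label{lem:cartan}
Let $x_0\in\S^m$, $m\ge2$, and let $I:T_{x_0}\S^m\to T_pM$ be a linear isometric injection. Suppose that $\exp_p(\pi Iv)$ is the same for all unit vectors $v$. Then $f=\exp_p\circ I\circ\exp_{x_0}^{-1}$ is a round sphere.
\end{lem}

\begin{proof}
The map $f$ is continuous, and smooth away from $-x_0$. Let $s$ be the distance to $x_0$. By Lemma~\ref{lem:rauch}, $f$ is an isometric immersion on $\S^m\setminus\{-x_0\}$, its tangent spaces are parallel along the meridians, and $K(\partial_s,X)=1$ for every unit tangent vector $X\perp\partial_s$. So $B(\partial_s,\cdot)=0$, and $R(\partial_s,X)X$ is tangent by \eqref{eq:max}. For $X$ parallel along a meridian, the Codazzi equation gives
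\[
\nabla^\perp_{\partial_s}\big(B(X,X)\big)=(\nabla_XB)(\partial_s,X)=-\cot s\,B(X,X).
\]
Thus $\sin s\,B(X,X)$ is parallel. It vanishes at $s=0$, so $B=0$.

For $y\ne\pm x_0$ we then have $f=\exp_{f(y)}\circ\,df_y\circ\exp_y^{-1}$ on a dense subset of $\S^m\setminus\{-y\}$, hence on all of it. So $f$ is also smooth at $-x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}~(1)]
Fix $x_0\in\S^2$ and let $p=u(x_0)$. The fields of $\nu$ are parallel, so the space
\[
T=du(T_{x_0}\S^2)\oplus\{V(x_0)\mid V\in\nu\}
\]
has dimension $k+2$. The case $k=0$ is trivial. Otherwise, each unit vector $v\in T$ is tangent to one of the immersions $\Psi$ of Lemma~\ref{lem:S3}. The domain of $\Psi$ is $\S^3$ minus two poles, and the half great circles from $x_0$ to $-x_0$ that avoid the poles are dense. So $\exp_p(\pi v)=u(-x_0)$, and Lemma~\ref{lem:cartan} applies with image $T$.
\end{proof}

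\begin{defn}
A round sphere $f:\S^m\to M$, $m\ge2$, is \emph{maximal} if its great $2$-spheres have index $m-2$.
\end{defn}

All the great $2$-spheres of a round sphere have the same index, because they form a connected family. So the sphere in Theorem~\ref{th:structure} is maximal. If $f$ is maximal, the space $\nu$ of $f|_{\S^2}$ is identified with the factor $\R^{m-2}$ of $\R^{m+1}=\R^3\oplus\R^{m-2}$.

\subsection{Nearby spheres of smaller area}

Let $\boM(V)$ be the $L^2$-gradient of $V\mapsto\boA(V)$. It is a smooth map from a neighborhood of $0$ in $C^{2,\alpha}$ to $C^{0,\alpha}$, with $\boM(0)=0$ and $D\boM(0)=J$. Let $\Pi$ be the $L^2$-projection on $\nu$.

\begin{prop}\label{prop:ridge}
If $V$ is small in $C^{2,\alpha}$ and $\Pi\boM(V)=0$, then $\boA(V)\ge4\pi$.
\end{prop}

\begin{proof}
We write $\|\cdot\|$ for the $L^2$ norm, and $o(1)$ for quantities that tend to $0$ with $V$. The operator $J+1$ is invertible on $\nu^\perp$. By the implicit function theorem there is a small $X\in\nu^\perp$ such that $V_1=V+X$ satisfies
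\[
(1-\Pi)\boM(V_1)=-X .
\]
The area integrand involves only first derivatives. So along the segment $[V,V_1]$ we have $D^2\boA(Y,Y')=Q(Y,Y')+o(1)\|Y\|_{H^1}\|Y'\|_{H^1}$. Since $\Pi\boM(V)=0$ and $Q(X,\nu)=0$, this gives $\|\Pi\boM(V_1)\|=o(1)\|X\|_{H^1}$.

On the graph of $V_1$ we have $\int|H|^2=(\frac14+o(1))\|\boM(V_1)\|^2$. So \eqref{eq:F} implies
\[
4\pi\le\boA(V_1)+\tfrac12\|X\|^2+o(1)\|X\|_{H^1}^2 .
\]
Taylor's formula at $V_1$ gives
\[
\boA(V)=\boA(V_1)+\|X\|^2+\tfrac12Q(X,X)+o(1)\|X\|_{H^1}^2 .
\]
Hence $\boA(V)-4\pi\ge\frac12(\|X\|^2+Q(X,X))-o(1)\|X\|_{H^1}^2$. Since $Q\ge0$ on $\nu^\perp$, there is $c>0$ with $\|X\|^2+Q(X,X)\ge c\|X\|^2_{H^1}$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}~(2)]
For $k=0$ this is Proposition~\ref{prop:ridge}. Otherwise let $\boU$ be the set of fields $X+e$ with $e\in\nu$, $|e|\le\eps$, and $X\in\nu^\perp$, $\|X\|_{2,\alpha}<\eps'$. Take $\eps$ small and $\eps'$ much smaller. Then $e\mapsto\boA(X+e)$ is strictly concave and is less than $4\pi$ for $|e|=\eps$. It has an interior maximum point $e(X)$, which depends continuously on $X$. By Proposition~\ref{prop:ridge} the maximum is at least $4\pi$. Pushing $e$ along the rays issued from $e(X)$ decreases the area, and retracts $\boU\cap\{\boA<4\pi\}$ by deformation onto $\boU\cap\{|e|=\eps\}$.
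\end{proof}

We shall need one more consequence.

\begin{cor}\label{cor:slice}
Let $\bar f:\S^m\to M$ be a maximal sphere. If $f:\S^m\to M$ is close enough to $\bar f$ in $C^4$, then one of the spheres
\[
x\in\S^2\longmapsto f\big(\sqrt{1-|e|^2}\,x+e\big),\qquad e\in\R^{m-2},\ |e|<1,
\]
has area at least $4\pi$.
\end{cor}

\begin{proof}
For $|e|\le\eps$ these spheres are normal graphs $V_f(e)$ over $\bar f|_{\S^2}$. We have $\Pi\boM(V_{\bar f}(e))=-2e+O(|e|^2)$. Fix $\eps$ small. For $f$ close to $\bar f$, the vector field $e\mapsto\Pi\boM(V_f(e))$ points inward on $|e|=\eps$, so it has a zero. Proposition~\ref{prop:ridge} applies there. (For $m=2$ it applies directly.)
\end{proof}

\section{Families of maximal spheres}\label{sec:families}

From now on $M$ is closed and isometrically embedded in some $\R^q$. A round sphere is determined by its $1$-jet at a point. So the maximal spheres of a given dimension $m$ form a compact set in the $C^\infty$ topology.

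\subsection{Intersections of maximal spheres}

Let $f$ be a maximal sphere with normal bundle $N$, and let $S\subset\S^m$ be a great $2$-sphere. The normal bundle of $f|_S$ is the sum of $N|_S$ and of the normal bundle of $S$ in $\S^m$, and $J$ preserves this splitting. The second summand has index $m-2$, so $Q\ge0$ on sections of $N|_S$.

\begin{lem}\label{lem:circle}
Let $c$ be a great circle of $\S^m$ and let $S^+$ be a half of a great $2$-sphere $S$, with $\partial S^+=c$.
\begin{enumerate}
\item A section $V$ of $N$ over $S^+$ with $JV=0$ and $V|_c=0$ vanishes.
\item There is no parallel unit section $W$ of $N$ over the circle $c$ with $K(\dot c,W)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The extension of $V$ by zero is a null vector of the nonnegative form $Q$. So it solves $JV=0$ on $S$, and it vanishes by unique continuation \cite{Aro}.

(2) Suppose that $W$ exists. By (1), we can solve $JV=0$ on $S^+$ with $V|_c=W$. The discs $\exp(tV)$ have area $A=2\pi+O(t^2)$ and boundary length $l=2\pi-\pi t^2+O(t^3)$. By \eqref{eq:varH} their mean curvature is $O(t^2)$, so their Gauss curvature is at most $\kappa=1+O(t^4)$.

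Bol's inequality \cite[Theorem 4.3]{Oss} says that $l^2\ge4\pi A-\kappa A^2$ for any disc with curvature at most $\kappa$. Here it gives $l^2\ge4\pi^2-O(t^4)$, a contradiction.
\end{proof}

We say that a smooth map from a unit $m$-sphere to $M$ is \emph{$\eps$-maximal} if it is within $\eps$ of a maximal sphere in $C^4$. A \emph{marked sphere} is a triple $p=(f,x,x')$, where $f$ is a smooth map from a unit $m$-sphere to $M$ and $x,x'$ are points of its domain. We put $|p|=d(x,x')$. For two marked spheres we define $L=\max(|p_1|,|p_2|)$ and
\[
\rho=\min_O\Big(\|f_1-f_2\circ O\|_{C^1}+d(Ox_1,x_2)+d(Ox_1',x_2')\Big),
\]
where $O$ runs over the isometries between the domains. The function $\rho$ is continuous and symmetric, and $\big||p_1|-|p_2|\big|\le\rho$. We say that $p_1$ and $p_2$ \emph{meet} if $f_1(x_1)=f_2(x_2)$ and $f_1(x_1')=f_2(x_2')$. We fix $0<\ell<\frac13\min(1,\inj M)$.

\begin{prop}\label{prop:meet}
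For every small $\delta>0$ there is $\eps>0$ with the following property. If two $\eps$-maximal marked spheres meet and $L\ge\ell$, then either $\rho<\delta/2$, or $\rho>\delta$ and $L>2\ell$.
\end{prop}

\begin{proof}
By compactness it is enough to consider maximal spheres that meet and satisfy $L\ge\ell$, and to show that $\rho=0$ whenever $L\le2\ell$ or $\rho$ is small.

Suppose that $L\le2\ell$. The arcs between the marked points are mapped to geodesics shorter than $\inj M$ with the same ends. These coincide, so $f_1$ and $f_2$ share a great circle $c$. Let $W$ be a parallel field along $c$, orthogonal to $c$ and tangent to $f_2$. It closes up and satisfies $R(W,\dot c)\dot c=W$. Its component normal to $f_1$ has the same properties, so it vanishes by Lemma~\ref{lem:circle}(2). Hence $f_1$ and $f_2$ have the same tangent space along $c$, and $\rho=0$.

Now suppose that there is a sequence of such pairs with $0<\rho\to0$. After composing with isometries and passing to a subsequence, $f_1^i$ and $f_2^i$ converge smoothly to the same maximal sphere $f$, and the marked points converge to two points $x\ne x'$. Up to a diffeomorphism close to the identity, $f_2^i$ is the graph of a normal field $V_i\to0$ over $f_1^i$. The normal exponential map is locally injective, so $V_i$ vanishes at both marked points of $f_1^i$. Since $\rho>0$, we have $V_i\not\equiv0$.

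The graph is totally geodesic. This is an equation $\nabla^2V_i=\Phi_i(V_i,\nabla V_i)$, where $\Phi_i(0,0)=0$ and the $\Phi_i$ converge smoothly. So a subsequence of $V_i/\|V_i\|_{C^1}$ converges in $C^2$ to a solution $V\not\equiv0$ of the linearized equation. In other words, $V$ is a section of $N$ that restricts to a Jacobi field on every great circle. Moreover $V(x)=V(x')=0$.

Let $c$ be a great circle through $x$ and $x'$, and suppose that $V|_c\ne0$. By Lemma~\ref{lem:rauch}, $x'=-x$ and $V=\sin s\,W$ on each half of $c$, with $W$ parallel and $K(\dot c,W)=1$. Since $V$ is $C^1$ at $x$ and $x'$, the field $W$ is parallel on the whole circle. This contradicts Lemma~\ref{lem:circle}(2), so $V|_c=0$.

Finally $JV=0$ on every great $2$-sphere containing $c$, and these cover $\S^m$. Lemma~\ref{lem:circle}(1) gives $V\equiv0$, a contradiction.
\end{proof}

\subsection{Counting zeros with an involution}

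Let $G$ be a section, with compact zero set, of a vector bundle $\boB$ over a manifold $\Omega$ without boundary. If $\rk\boB=\dim\Omega$, the \emph{count} $\#G\in\Z_2$ is the number of zeros of a small transverse perturbation of $G$.

\begin{lem}\label{lem:invol}
Suppose that an involution $\iota$ acts on $\Omega$ and $\boB$, and that $G$ is equivariant. Suppose also that the dimension of the fixed set $\Omega^\iota$ equals the rank of the fixed subbundle $\boB^\iota$ over it. Let $G^\iota$ be the restriction of $G$, seen as a section of $\boB^\iota$.
\begin{enumerate}
\item If $\dim\Omega=\rk\boB$, then $\#G=\#G^\iota$. In particular $\#G=0$ if $\iota$ is free.
\item If $\dim\Omega=\rk\boB+1$, then $\#G^\iota=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Perturb $G$ equivariantly so that $G^\iota$ is transverse. At each of its finitely many zeros, $dG$ maps the $(-1)$-eigenspace of $T\Omega$ to that of $\boB$. The dimension of the first is at least that of the second, so another equivariant perturbation makes these maps onto. Then $G$ is transverse near $\Omega^\iota$. The action is free elsewhere, so we can make $G$ transverse everywhere.

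In case (1), the zeros outside $\Omega^\iota$ come in pairs. In case (2), the quotient of the zero set by $\iota$ is a compact $1$-manifold whose boundary is the set of zeros of $G^\iota$.
\end{proof}

\subsection{The degree of a family}

\begin{prop}\label{prop:degree}
Suppose that $M$ has the mod $2$ homology of $\S^n$, and let $2\le m<n$. There is $\eps>0$ with the following property. Let $Z$ be a closed $(n-m)$-manifold, let $\xi\to Z$ be a Euclidean vector bundle of rank $m+1$ with two orthonormal sections $s,s'$, and let $E$ be its unit sphere bundle. If $f:E\to M$ is smooth and $\eps$-maximal on each fiber, then the degree of $f$ is even.
\end{prop}

The assumption on $\xi$ cannot be dropped. On a suitably scaled Berger $7$-sphere with short Hopf fibers, these fibers are maximal $3$-spheres, and they form a family of degree one.

\begin{proof}
We may assume that $Z$ is connected. All coefficients are in $\Z_2$, and $d\in\Z_2$ is the degree of $f$. We take $\delta$ small, and then $\eps\le\delta$ as in Proposition~\ref{prop:meet}.

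\smallskip\noindent\emph{Step 1: the degree as a number of coincidences.}
Let $X=E\times_ZE$. It has dimension $n+m$, and its points $(x,x')$ are marked spheres. Let $a,a',\theta\in H^m(X)$ be dual to the submanifolds $\{x=s\}$, $\{x'=s\}$ and $\{x'=-x\}$. We have
\[
a^2=0,\qquad\theta=a+a'.
\]
The first equality holds because $s$ is homotopic to the disjoint section $s'$. The second holds on each fiber, so by the Leray--Hirsch theorem $\theta+a+a'$ comes from $H^m(Z)$. This class vanishes on the section $(s',s')$, which misses the three submanifolds, so it is zero.

We write the points of $X\times X$ as $(p_1,p_2)=(x,x',y,y')$, and use the indices $1,2$ for classes pulled back from the two factors. Let
\[
\kappa=a_1(\theta_1+\theta_2)=a_1a_1'+a_1a_2+a_1a_2' .
\]
Let $\boY$ be the set of pairs that meet. It is the preimage of the diagonal under a map $X\times X\to M^2\times M^2$. Let $\omega\in H^n(E)$ be the pull-back of the generator of $H^n(M)$, and write $\omega(x)$ for its pull-back by the projection $x$, and so on. Since $M$ is a homology sphere, the class of the diagonal pulls back to
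\[
\mu=(\omega(x)+\omega(y))(\omega(x')+\omega(y'))=\omega(x)\omega(y')+\omega(x')\omega(y).
\]
The second equality uses $\dim X<2n$. For dimension reasons $a_1a_1'\mu=0$ and $a\,\omega(x)=0$. Also $\int_Xa\,\omega(x')=\int_Xa'\omega(x)=d$. Hence
\begin{equation}\label{eq:total}
\int_{X\times X}\kappa\mu=\int_Xa\,\omega(x')\cdot\int_X(a+a')\,\omega(x)=d^2 .
\end{equation}

By Proposition~\ref{prop:meet}, $\boY$ is covered by the disjoint open sets
\[
\Omega_0=\{L<\ell\}\cup\{\rho<\delta/2\},\qquad\Omega_1=\{L>2\ell,\ \rho>\delta\}.
\]
After a small transverse perturbation, $\boY$ becomes the union of two closed $2m$-manifolds $Y_0\subset\Omega_0$ and $Y_1\subset\Omega_1$. By \eqref{eq:total}, $d^2=\int_{Y_0}\kappa+\int_{Y_1}\kappa$. We show that both terms vanish.

\smallskip\noindent\emph{Step 2: the pairs in $\Omega_0$.}
We claim that $\theta_1=\theta_2$ on $\Omega_0$, so that $\int_{Y_0}\kappa=0$. Let $\Omega'=\Omega_0\cap\{|p_1|\ge\pi/2\}$. On this set $\rho<\delta/2$. Consider the sections $\zeta_1=\pr_{x^\perp}x'$ and $\zeta_2=\pr_{y^\perp}y'$ of the rank $m$ bundles $x^\perp$ and $y^\perp$. In $\Omega'$ they vanish transversally, exactly along $\Omega_0\cap\{x'=-x\}$ and $\Omega_0\cap\{y'=-y\}$. So $\theta_i|_{\Omega_0}$ is the extension by zero of the mod $2$ Euler class of the corresponding bundle on $\Omega'$, relative to $\zeta_i$ on $\{|p_1|=\pi/2\}$.

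Let $df_x:x^\perp\to\R^q$ be the differential of $f$ along the fiber, and put $\Theta=df_y^*\circ df_x:x^\perp\to y^\perp$. If $O$ realizes $\rho$, then $|\Theta v-Ov|\le C\delta|v|$ and $|O\zeta_1-\zeta_2|\le C\delta$ on $\Omega'$, with $C$ depending only on $M$. Thus, for $\delta$ small, $\Theta$ is an isomorphism. Where $|p_1|=\pi/2$ we have $|\zeta_1|=1$, so the segment from $\Theta\zeta_1$ to $\zeta_2$ avoids $0$. The two relative Euler classes therefore agree.

\smallskip\noindent\emph{Step 3: the pairs in $\Omega_1$.}
The set $\Omega_1$ is invariant under the commuting involutions
\[
\tau(x,x',y,y')=(x',x,y',y),\qquad\sigma(x,x',y,y')=(y,y',x,x')
\]
and under their product $\iota(x,x',y,y')=(y',y,x',x)$. On $\Omega_1$, the involution $\tau$ is free because $L>0$, and $\sigma$ is free because $\rho>0$.

When $f(x)$ and $f(y)$ are close, let $b(x,y)$ be the velocity at the midpoint of the minimizing geodesic $[0,1]\to M$ from $f(x)$ to $f(y)$. Note that $b(y,x)=-b(x,y)$. Let $\Omega\subset\Omega_1$ be a small invariant open neighborhood of the compact set $\boY\cap\Omega_1$. This compact set is the zero set of the section $\bb=(b(x,y),b(x',y'))$ of a bundle of rank $2n$ over $\Omega$. The section is equivariant for the actions $\tau(v,v')=(v',v)$ and $\sigma(v,v')=(-v,-v')$.

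The fixed points of $\iota$ have the form $(x,x',x',x)$ with $x\neq x'$. So $\Omega^\iota$ is identified with an open subset of $X$ that misses the diagonal. The fixed subbundle has rank $n$, and $\bb^\iota$ is identified with $b(x,x')$.

The integrals over $Y_1$ of the three terms of $\kappa$ are the counts of $\bb$ on the following $2n$-dimensional submanifolds of $\Omega$:
\[
\{x=s,\ x'=s\},\qquad\{x=s,\ y=s\},\qquad\{x=s,\ y'=s\}.
\]
These are invariant under $\tau$, $\sigma$ and $\iota$ respectively. By Lemma~\ref{lem:invol}(1), the first two counts vanish, and the third equals
\[
c=\#\big(b(x,x')\text{ on }\Omega^\iota\cap\{x=s\}\big).
\]
It remains to show that $c=0$.

\smallskip\noindent\emph{Step 4: the self-intersections.}
After a $\tau$-equivariant perturbation, the zero set of $b(x,x')$ in $\Omega^\iota$ is a closed $m$-manifold $D$ on which $\tau$ acts freely. The number $c$ is the intersection number of the map $(x,x')\in D\mapsto x\in E$ with $s(Z)$. Since $x\ne x'$, normalizing $x-\lambda x'$ for $\lambda\in[0,1]$ gives a homotopy from this map to $(x-x')/|x-x'|$, which is odd under $\tau$. The points sent to $s$ by the latter map correspond to the $\tau$-orbits on which $x-x'\in\R s$. Hence
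\begin{equation}\label{eq:c}
c=\#\Big(\big(b(x,x'),\pr_{s^\perp}(x-x')\big)\text{ on }\Omega^\iota/\tau\Big).
\end{equation}

Let $\eta\subset\xi$ be the orthogonal complement of $s$ and $s'$, which has rank $m-1$. On $\Omega$ consider
\[
G=\Big(\bb,\ \pr_\eta(x-x'),\ \pr_\eta(y-y'),\ \langle x-x',s'\rangle-\langle y-y',s'\rangle\Big).
\]
Let $\tau$ act on the last three components by $-1$, and let $\iota$ act on them by $(w_1,w_2,r)\mapsto(-w_2,-w_1,r)$. Then $G$ descends to an $\iota$-equivariant section of a bundle of rank $2n+2m-1$ over the $(2n+2m)$-manifold $\Omega/\tau$. Its zero set is compact.

Since $\sigma=\iota\tau$ is free, the fixed set of $\iota$ in $\Omega/\tau$ is exactly $\Omega^\iota/\tau$. It has dimension $n+m$, and the fixed subbundle has rank $n+(m-1)+1$. Moreover
\[
G^\iota=\big(b(x,x'),\ \pr_\eta(x-x'),\ 2\langle x-x',s'\rangle\big),
\]
which is the section in \eqref{eq:c} up to a bundle isomorphism. Lemma~\ref{lem:invol}(2) gives $c=0$. Thus $\int_{Y_1}\kappa=0$, and $d=0$.
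\end{proof}

\section{Rigidity of the width}\label{sec:width}

A \emph{family} is a continuous map $t\mapsto u_t$ from a compact manifold $P$ to $C^\infty(\S^2,M)$ such that $u_t$ is a constant map for every $t\in\partial P$. Homotopies are taken among families.

If $\dim P=n-2$, a family defines a map from the closed $n$-manifold $(\S^2\times P)\cup(B^3\times\partial P)$ to $M$, constant on each ball $B^3\times\{t\}$. Its mod $2$ degree is invariant under homotopy, and it vanishes for a family of constant maps. A \emph{sweep-out} is a family of odd degree. We set
\[
W(M)=\inf_{\text{sweep-outs}}\ \max_{t\in P}\boA(u_t),
\]
with $\inf\emptyset=+\infty$. The spheres $x\mapsto\sqrt{1-|t|^2}\,x+t$, $t\in B^{n-2}$, show that $W(\S^n)\le4\pi$.

On a homotopy sphere, allowing only $P=B^{n-2}$ and degree one gives the usual width of a generator of $\pi_n$. It is at least $W$, so the next theorem applies to it as well.

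\begin{thm}\label{th:width}
Let $M$ be a closed $n$-manifold, $n\ge3$, with $K\le1$ and with the mod $2$ homology of $\S^n$. Then $W(M)\ge4\pi$. If $W(M)=4\pi$, then $M$ has constant sectional curvature $1$.
\end{thm}

\subsection{Tightening a family}

Let $\boE(u)=\int e(u)\ge\boA(u)$ be the energy, where $e(u)=\frac12|du|^2$. A nonconstant harmonic map $\S^2\to M$ is a conformal branched minimal immersion \cite{SaUh}. By the Gauss--Bonnet formula its energy is at least $4\pi$. In case of equality it has no branch point, so it is a round sphere composed with a conformal diffeomorphism.

We use the following facts about the harmonic map heat flow $u(\cdot)$ from $\S^2$ \cite{Str,DiTi}.

\begin{enumerate}
\item[(H1)] The flow of a smooth map is smooth on a maximal time interval, and it depends continuously on the initial map. For every smooth function $\phi$,
\[
\frac d{dt}\int\phi\,e(u)=-\int\phi\,|\partial_tu|^2-\int\langle du(\nabla\phi),\partial_tu\rangle .
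\]
\item[(H2)] There is $\eps_0>0$ such that, if the energy of every ball of radius $r$ stays below $\eps_0$ on $[0,T]$, then $u(T)$ is bounded in each $C^j$ in terms of $j$, $r$, $T$ and $M$.
\item[(H3)] At a finite singular time, at least the energy of a nonconstant harmonic sphere concentrates at some point along a sequence of times. For a sequence of maps with bounded energy whose tension fields tend to $0$ in $L^2$, a subsequence either concentrates in this way or converges in $W^{1,2}$ to a smooth harmonic map.
\end{enumerate}

Let $\boK$ be the compact set of round $2$-spheres in $M$.

\begin{prop}\label{prop:tight}\
\begin{enumerate}
\item A family whose areas are all less than $4\pi$ is homotopic to a family of constant maps.
\item Let $\boU$ be an open $C^4$-neighborhood of $\boK$. There is $\eps>0$ such that any family whose areas are less than $4\pi+\eps$ is homotopic to a smooth family in which each map has area less than $4\pi$ or belongs to $\boU$.
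\end{enumerate}
\end{prop}

\begin{proof}
As in \cite{CoMi}, we first pass from area to energy. For $\eta>0$ let $g_t=u_t^*g+\eta g_{\S^2}$, where $g$ is the metric of $M$. Let $h_t:\S^2\to(\S^2,g_t)$ be the orientation preserving conformal diffeomorphism that fixes three given points. It depends continuously on $g_t$ \cite{EaEe}. Deforming $g_t$ linearly to $g_{\S^2}$ gives a homotopy from $u_t\circ h_t$ to $u_t$. The energy of $u_t\circ h_t$ is at most the area of $g_t$, which tends uniformly to $\boA(u_t)$ as $\eta\to0$. So we may assume that the strict bounds on the area hold for the energy.

(1) By (H3), the flow of each $u_t$ exists for all time and its energy decreases to $0$. By Dini's theorem the convergence is uniform on $P$. By (H2), at a large time all the maps have images of diameter less than $\inj M$. We then contract each map along geodesics to its value at a fixed point of $\S^2$.

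(2) Call $u$ \emph{balanced} if $\int_{\S^2}x\,e(u)=0$. For $w$ in the open unit ball of $\R^3$, let $\phi_w$ be the conformal map of $\S^2$ induced by the hyperbolic translation from $0$ to $w$. For each nonconstant $u$ there is a unique $w(u)$ such that $u\circ\phi_{w(u)}$ is balanced, and it depends continuously on $u$ \cite{DoEa}. Let $\chi$ be a cut-off function equal to $0$ near $0$ and to $1$ on $[4\pi,\infty)$. We replace each map $u$ by $u\circ\phi_{\chi(\boE(u))w(u)}$. This is a homotopy that preserves the energies, and now every map of energy at least $4\pi$ is balanced.

Take $\eps\le\pi$. A balanced map has at most two thirds of its energy, hence at most $10\pi/3$, in any ball of radius $\pi/3$. Apply (H1) to the square of a cut-off function. This gives $T>0$, independent of the map, such that up to time $T$ the energy of every ball of radius $\pi/6$ is at most $7\pi/2$. So by (H3) all the maps of the family, balanced or not, have smooth flows on $[0,T]$. We replace each of them by its value at time $T$.

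We claim that for $\eps$ small the new family has the required property. Otherwise there are flows $u_i(\cdot)$ with $\boE(u_i(0))\to4\pi$, $\boA(u_i(T))\ge4\pi$ and $u_i(T)\notin\boU$. The maps $u_i(0)$ are balanced, and $\int_0^T\!\int|\partial_tu_i|^2\to0$. By (H3) and the bound $7\pi/2$, along a subsequence there are times $t_i$ such that $u_i(t_i)$ converges in $W^{1,2}$ to a harmonic map $\bar u$ of energy $4\pi$.

By (H1), $\int\phi\,e(u_i(t))\to\int\phi\,e(\bar u)$ uniformly in $t\in[0,T]$, for each smooth $\phi$. So $\bar u$ is balanced, and (H2) applies with a radius independent of $i$. Since $u_i(T)-u_i(t_i)\to0$ in $L^2$, it follows that $u_i(T)\to\bar u$ smoothly. The map $\bar u$ is a round sphere composed with a conformal diffeomorphism. As $\bar u$ is balanced, this diffeomorphism is an isometry. Hence $\bar u\in\boK$, a contradiction.

The required property is open, so we can finally approximate the family by one that is smooth in $t$.
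\end{proof}

\subsection{Extension to almost maximal spheres}

The set $\boK$ is the disjoint union of the compact sets $\boK_m$, $2\le m\le n$, of round $2$-spheres of index $m-2$. We write $\S(\xi)$ for the unit sphere of a Euclidean space or vector bundle $\xi$.

\begin{lem}\label{lem:extend}
For every $\eps>0$ there is a $C^4$-neighborhood $\boU_m$ of $\boK_m$ with the following property. Let $A$ be a compact manifold and let $t\in A\mapsto u_t\in\boU_m$ be smooth. Then there are a Euclidean vector bundle $\nu\to A$ of rank $m-2$ and a smooth map $f:\S(\R^3\oplus\nu)\to M$ such that each $f_t$ is $\eps$-maximal and $f_t|_{\S^2}=u_t$.
\end{lem}

\begin{proof}
For $u\in\boK_m$, identify its space $\nu$ with a subspace $\nu_u\subset\R^q$ by evaluation at a fixed point $x_0$. Theorem~\ref{th:structure} gives a maximal sphere $f_u:\S(\R^3\oplus\nu_u)\to M$ that extends $u$. Both $\nu_u$ and $f_u$ depend uniformly continuously on $u\in\boK_m$.

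Choose a partition of unity $(\chi_i)$ on $A$ and elements $u_i\in\boK_m$ such that $u_i$ is close to $u_t$ whenever $\chi_i(t)\ne0$. Average the orthogonal projections on the $\nu_{u_i}$ with the weights $\chi_i(t)$. Let $\nu_t$ be the sum of the eigenspaces of this average with eigenvalue close to $1$. For $\chi_i(t)\neq0$, let $O_{t,i}:\nu_t\to\nu_{u_i}$ be the isometric factor of the orthogonal projection. The map
\[
\tilde f_t=\sum_i\chi_i(t)\,f_{u_i}\circ(\mathrm{id}\oplus O_{t,i})
\]
takes values in $\R^q$ and is $C^4$-close to a maximal sphere.

Let $\psi$ be a fixed cut-off function with $\psi=0$ near $0$ and $\psi(1)=1$. At $(y,e)\in\S(\R^3\oplus\nu_t)$, add to $\tilde f_t$ the small term $\psi(|y|)(u_t-\tilde f_t)(y/|y|)$. The nearest point projection of the result to $M$ is the required map $f_t$.
\end{proof}

\subsection{The rigidity result}

\begin{proof}[Proof of Theorem~\ref{th:width}]
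The inequality $W(M)\ge4\pi$ follows from Proposition~\ref{prop:tight}(1). Suppose that $W(M)=4\pi$ and that $M$ does not have constant curvature $1$. A round $n$-sphere would be a Riemannian covering, so $\boK_n=\emptyset$ by Theorem~\ref{th:structure}.

Fix $\eps$ so small that Proposition~\ref{prop:degree} holds for all $m<n$ and that the conclusion of Corollary~\ref{cor:slice} holds for all $\eps$-maximal maps. The latter is possible by compactness. We also take $\eps$ small enough for the concavity statement below. Choose disjoint open neighborhoods $\boU_m$, $2\le m<n$, as in Lemma~\ref{lem:extend}, and let $\boU$ be their union.

By Proposition~\ref{prop:tight}(2), there is a smooth sweep-out $(u_t)_{t\in P}$ in which each map has area less than $4\pi$ or belongs to $\boU$. Let $A$ be a compact submanifold of codimension $0$ in the interior of $P$ such that $u_t\in\boU$ for $t\in A$, and $\boA(u_t)<4\pi$ outside the interior of $A$. Each component of $A$ is sent into a single $\boU_m$. On it we take the bundle $\nu$ and the map $f$ of Lemma~\ref{lem:extend}. For $e\in\nu_t$ with $|e|\le1$, put
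\[
u_{t,e}(x)=f_t\big(\sqrt{1-|e|^2}\,x+e\big),\qquad x\in\S^2 .
\]
Then $u_{t,0}=u_t$, and $u_{t,e}$ is constant when $|e|=1$.

The function $e\mapsto\boA(u_{t,e})$ is uniformly close to $4\pi(1-|e|^2)$, and it is $C^2$-close to it on $\{|e|\le1/2\}$. So it is less than $4\pi$ for $|e|\ge1/2$ and strictly concave for $|e|\le1/2$. It has a unique maximum point $e(t)$, which depends smoothly on $t$. By Corollary~\ref{cor:slice} the maximum is at least $4\pi$. For $t\in\partial A$ we have $\boA(u_{t,0})<4\pi$, so $e(t)\ne0$. By concavity,
\begin{equation}\label{eq:ray}
\boA(u_{t,e})<4\pi\qquad\text{for }t\in\partial A,\quad e\in-\R_+e(t),\quad|e|\le1 .
\end{equation}
In particular, the components of $A$ with $m=2$ have no boundary.

Let $\beta_0$ be a section of $\nu$ that equals $-e(t)$ on $\partial A$ and is transverse to the zero section. In each component of $A$, its zero set $Z$ is a closed manifold of dimension $n-m$. (If $m=2$, it is the whole component.) For small $r>0$ let $\beta=\beta_0/\max(|\beta_0|,r)$, so that $|\beta|=1$ on $\partial A$. We define two families:
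\begin{itemize}
\item the family $v_t=u_{t,\beta(t)}$ on $A$;
\item the family $w$ on $(P\setminus\operatorname{int}A)\cup(\partial A\times[0,1])$, given by $u_t$ on the first part and by $u_{t,\lambda\beta(t)}$ at $(t,\lambda)\in\partial A\times[0,1]$.
\end{itemize}
The maps $u_{t,\lambda\beta(t)}$, for $(t,\lambda)\in A\times[0,1]$, deform $u$ into the family obtained by gluing $v$ and $w$ along their constant maps over $\partial A$. So $\deg u=\deg v+\deg w$ mod $2$.

By \eqref{eq:ray}, all the areas in $w$ are less than $4\pi$. Hence $\deg w=0$ by Proposition~\ref{prop:tight}(1).

The maps $v_t$ are constant outside the set $\{|\beta_0|\le r\}$. For $r$ small this set is a tubular neighborhood of $Z$, which $\beta$ identifies with the unit ball bundle of $\nu|_Z$. Retracting it onto $Z$, we see that $v$ has the same degree as the family $(z,e)\mapsto u_{z,e}$ on this ball bundle. This is the degree of the restriction of $f$ to $\S(\R^3\oplus\nu|_Z)$. The bundle $\R^3\oplus\nu$ has two orthonormal sections, so this degree is even by Proposition~\ref{prop:degree}.

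Therefore $u$ has even degree. This contradicts the fact that $u$ is a sweep-out.
\end{proof}

\end{document}
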